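# A SHORT PROOF OF THE LANGE–SERNESI THEOREM ON THE HILBERT SCHEME OF A PRYM VARIETY

Claude

*Autonomous unpublished manuscript*

## Introduction

All varieties and schemes are complex. Let $\pi:\tilde C\to C$ be a connected étale double cover of a nonsingular projective curve of genus $g\ge 3$, and let $P$ be its Prym variety. Sending $\pi$ to $P$ with its principal polarization defines the Prym map $\mathcal P:\mathcal R_g\to\mathcal A_{g-1}$ between coarse moduli spaces. We always suppose that $C$ is not hyperelliptic. The Abel–Prym map then embeds $\tilde C$ in $P$ and gives a point $[\tilde C]$ of the Hilbert scheme $Hilb^P$.

The curve $\tilde C$ is called *obstructed* if $Hilb^P$ is singular at this point. The *infinitesimal Torelli theorem for Pryms holds at* $[\pi]$ if the Prym map, viewed as a morphism of stacks, has injective differential at $[\pi]$.

We give a new proof of the two results below, due to Lange and Sernesi ([LS], 3.1 and 3.2, where they are stated for $g\ge6$).

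**Proposition.** *Suppose that the infinitesimal Torelli theorem for Pryms holds at $[\pi]$. Then near $[\tilde C]$ the scheme $Hilb^P$ is nonsingular, has dimension $g-1$, and consists of translates of $\tilde C$.*

The main theorem concerns the opposite case.

**Theorem.** *Suppose that*

*(a) the infinitesimal Torelli theorem for Pryms does not hold at $[\pi]$;*

*(b) $[\pi]$ is isolated in its fibre $\mathcal P^{-1}(\mathcal P([\pi]))$.*

*Then $\tilde C$ is obstructed, and all points of $Hilb^P$ near $[\tilde C]$ represent translates of $\tilde C$. Exactly one irreducible component of $Hilb^P$ passes through $[\tilde C]$; it has dimension $g-1$ and is non reduced at each of its points.*

*Conversely, (a) holds whenever $\tilde C$ is obstructed.*

The proof in [LS], which is the only one we know of, has two substantial ingredients. The tangent space is studied through the Prym-canonical system and the base point free pencil trick. The curves near $\tilde C$ are identified through Welters' classification [W] of the curves of twice the minimal class on principally polarized abelian varieties.

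We need neither. Instead we let $-1_P$ act on $Hilb^P$. Noether's theorem, applied to $\tilde C$, shows that the anti-invariant tangent vectors at $[\tilde C]$ are exactly the infinitesimal translations. The symmetric curves are therefore cut out locally by $g-1$ equations. A symmetric deformation of $\tilde C$ comes with a double cover whose Prym variety is $P$, so under (b) these equations have an isolated solution. Thus $Hilb^P$ has dimension at most $g-1$ at $[\tilde C]$, and the Theorem follows.

There are three sections. In §1 we compute the action of $-1_P$ on the tangent space, in §2 we treat symmetric deformations, and in §3 we deduce the two results.

## 1. The tangent space of $Hilb^P$ at $[\tilde C]$

Let $\iota$ be the involution of $\tilde C$ over $C$. Superscripts $\pm$ denote the invariant and anti-invariant parts under an involution. Put
$$W=H^0(\tilde C,\omega_{\tilde C}),\qquad Q=H^0(\tilde C,\omega_{\tilde C}^{\otimes2}),\qquad V=T_0P .$$
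We use the following classical facts.

**(A)** The Prym variety is $P=\mathrm{Im}(1-\iota)\subset J\tilde C$. It has dimension $g-1$, its lattice is $H_1(\tilde C,\mathbf Z)^-$, and its principal polarization is one half of the intersection form on this lattice. This description holds for every connected étale double cover ([LB], Ch. 12).

**(B)** For $C$ not hyperelliptic, the Abel–Prym map $\alpha(x)=(1-\iota)[x-x_0]+c$, where $x_0\in\tilde C$ and $c\in P$, is an embedding. Pulling back 1-forms by $\alpha$ identifies $V^\vee$ with $W^-$ ([LB], §12.5).

**(C)** The codifferential at $[\pi]$ of the Prym morphism of stacks is the multiplication map $\nu:S^2W^-\to Q^+$ ([B], Prop. 7.5). Here $W^-=H^0(C,\omega_C\otimes\eta)$ and $Q^+=H^0(C,\omega_C^{\otimes 2})$, with $\eta$ the 2-torsion line bundle defining $\pi$.

**(D)** (M. Noether) On a non hyperelliptic curve, the products of two holomorphic 1-forms span the space of holomorphic quadratic differentials ([ACGH], Ch. III, §2).

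Set $k=\dim\mathrm{coker}(\nu)$. By (C), condition (a) says that $k>0$.

The sum $\alpha(x)+\alpha(\iota x)=2[\iota x_0-x_0]+2c$ is a point of $P$ independent of $x$. Since $P$ is divisible, we can choose $c$ so that
$$\alpha\circ\iota=-\alpha .$$
This loses no generality, because translations act on $Hilb^P$ by automorphisms. We identify $\tilde C$ with its image and abbreviate $H=Hilb^P$, $h=[\tilde C]$. Now $-1_P$ restricts to $\iota$ on $\tilde C$, and it induces an involution $\tau$ of $H$ which fixes $h$.

**1.1 Lemma.** *The eigenspaces of $\tau$ on the Zariski tangent space $T_hH$ have dimensions*
$$\dim (T_hH)^-=g-1,\qquad \dim (T_hH)^+=k .$$

**Proof.** We have $T_hH=H^0(N)$, where $N$ is the normal bundle of $\tilde C$ in $P$. The sequence $0\to T_{\tilde C}\to V\otimes\mathcal O_{\tilde C}\to N\to0$ gives an exact sequence
$$0\to V\to T_hH\to H^1(T_{\tilde C})\xrightarrow{\ \sigma\ }V\otimes H^1(\mathcal O_{\tilde C}),$$
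equivariant under $-1_P$. By Serre duality and (B), the transpose of $\sigma$ is the multiplication map $W^-\otimes W\to Q$. Its image is $W^-W^++\mathrm{Im}(\nu)$.

The curve $\tilde C$ is not hyperelliptic, since the divisors of a $g^1_2$ on $\tilde C$ would push forward to infinitely many linearly equivalent divisors of degree 2 on $C$. So $Q=WW$ by (D). Taking anti-invariant parts gives
$$Q^-=W^-W^+ .$$
The transpose of $\sigma$ therefore has cokernel $Q^+/\mathrm{Im}(\nu)$, and we obtain an equivariant exact sequence
$$0\to V\to T_hH\to\big(Q^+/\mathrm{Im}(\nu)\big)^\vee\to0 .$$
The involution acts as $-1$ on the left term and as $+1$ on the right term. *qed*

Let $O\subset H$ be the orbit of $h$ under translations, with its reduced structure. The stabilizer of $h$ acts faithfully on $\tilde C$, which has genus at least 2, so it is finite. Hence $O$ is closed, irreducible and nonsingular of dimension $g-1$. The next lemma reduces both results to a bound on the dimension of $H$.

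**1.2 Lemma.** *Suppose that $\dim_hH\le g-1$. Then $O$ is the support of a connected component of $H$. This component is nonsingular if $k=0$, and is non reduced at every point if $k>0$.*

**Proof.** Let $Z$ be an irreducible component of $H$ through $h$. As the group $P$ is connected, it preserves $Z$, so $Z\supset O$. The dimension bound forces $Z=O$ as sets. By translation, $O$ is the only irreducible component through any of its points, and so it supports a connected component.

By Lemma 1.1 and translation, $\dim T_pH=g-1+k$ at every $p\in O$. If $k=0$, then $H$ is nonsingular at $p$. If $k>0$, then $T_pH\ne T_pO=T_p(H_{\rm red})$, so $H$ is not reduced at $p$. *qed*

*Remark.* The normal sequence and the description of the transpose of $\sigma$ are as in [LS], §2. For a curve in its jacobian, their combination with Noether's theorem goes back to Griffiths [G]. The equality $Q^-=W^-W^+$ is proved in [LS], 2.3, when $C$ is not bielliptic or $\nu$ is surjective. Working on $\tilde C$ rather than on $C$ makes these hypotheses unnecessary.

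## 2. Symmetric deformations of $\tilde C$

Let $F\subset H$ be the closed set of fixed points of $\tau$. Its points represent the subschemes $X\subset P$ with $-X=X$.

**2.1 Lemma.** *If $[\pi]$ is isolated in $\mathcal P^{-1}(\mathcal P([\pi]))$, then $h$ is isolated in $F$.*

**Proof.** Otherwise there are a connected nonsingular curve $S$, a point $0\in S$, and a non constant morphism $S\to F$ sending $0$ to $h$. This gives a flat family of symmetric curves $X_s\subset P$ with $X_0=\tilde C$.

Since $\iota$ has no fixed points, $X_0$ contains no 2-torsion point of $P$. After removing finitely many points from $S$, every $X_s$ is nonsingular, is connected, and contains no 2-torsion point. The quotient maps
$$\pi_s:X_s\to X_s/\{\pm1\}$$
then form a family of étale double covers of curves of genus $g$, with $\pi_0=\pi$.

*The Prym variety of $\pi_s$ is $P$.* Write it as $P_s=V_s/\Lambda_s$, where $\Lambda_s=H_1(X_s,\mathbf Z)^-$ and $V_s\subset T_0JX_s$. The inclusion $X_s\subset P$ induces a homomorphism $u_s:JX_s\to P$. For $s=0$ it is $1-\iota$, which acts on $\Lambda_0=H_1(P,\mathbf Z)$ as multiplication by 2.

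The groups $H_1(X_s,\mathbf Z)$ form a local system on $S$. Parallel transport preserves the intersection form, the action of $-1_P$, and the map $u_{s*}$ to $H_1(P,\mathbf Z)$. Hence, for every $s$, the map $\frac12u_{s*}$ sends $\Lambda_s$ isomorphically onto $\Lambda_0$ and respects the intersection forms. It is the restriction of the $\mathbf C$-linear map $\frac12du_s:V_s\to V$. By (A), it defines an isomorphism $P_s\cong P$ of principally polarized abelian varieties.

*Only countably many curves $X_s$ can occur.* The image of $S$ in $\mathcal R_g$ is connected and contains $[\pi]$, and we have just seen that it lies in $\mathcal P^{-1}(\mathcal P([\pi]))$. By hypothesis it is the single point $[\pi]$. So each $X_s$ is the image of a morphism $f:\tilde C\to P$ satisfying $f\circ\iota=-f$.

If two such morphisms induce the same map $H_1(\tilde C,\mathbf Z)\to H_1(P,\mathbf Z)$, their difference lifts to a holomorphic map $\tilde C\to V$. The difference is therefore a constant $a\in P$, and equivariance gives $a=-a$. There are countably many maps on homology and finitely many 2-torsion points, so there are only countably many $f$. This is a contradiction, because a non constant morphism from a complex curve has uncountable image. *qed*

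*Remark.* Recognizing a Prym variety from a symmetric curve inside it is the idea of Masiewicki's criterion [Ma]. We do not need the criterion, because the required identification of lattices is known at $s=0$ and is transported along $S$.

## 3. Obstructions and the Prym map

**3.1 Proposition.** *If $k=0$, then $O$ is a connected component of the scheme $H$. In particular $H$ is nonsingular of dimension $g-1$ at $h$.*

**Proof.** Lemma 1.1 gives $\dim_hH\le\dim T_hH=g-1$, and Lemma 1.2 applies. *qed*

This is the Proposition of the Introduction. We now prove the Theorem.

**3.2 Theorem.** *If (a) and (b) hold, then the connected component of $H$ containing $h$ is supported on the $(g-1)$-dimensional variety $O$ of translates of $\tilde C$, and is non reduced at every point. In particular $\tilde C$ is obstructed. Conversely, if $\tilde C$ is obstructed, then (a) holds.*

**Proof.** Assume (a) and (b), and let $\mathfrak m$ be the maximal ideal of $\mathcal O_{H,h}$. By Lemma 1.1, the space $\mathfrak m/\mathfrak m^2$ has a basis of $g-1$ anti-invariant and $k$ invariant vectors. Lift them to $\mathfrak m$, and replace each lift $z$ by $\frac12(z-\tau^*z)$ or $\frac12(z+\tau^*z)$ respectively. We obtain generators
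$$x_1,\dots,x_{g-1},\,y_1,\dots,y_k$$
of $\mathfrak m$ with $\tau^*x_i=-x_i$ and $\tau^*y_j=y_j$.

Since these functions generate $\mathfrak m$, they embed a small analytic neighbourhood $U$ of $h$ in $\mathbf C^{g-1+k}$. Replacing $U$ by $U\cap\tau(U)$, we may assume that it is $\tau$-invariant. In these coordinates
$$\tau(x,y)=(-x,y).$$
So the locus $x_1=\dots=x_{g-1}=0$ in $U$ is contained in $F$. By (b) and Lemma 2.1, $h$ is an isolated point of this locus. Each equation lowers the local dimension by at most one, whence
$$\dim_hH\le g-1 .$$
As $k>0$ by (a), Lemma 1.2 gives the first assertion. A non reduced point is singular, so $\tilde C$ is obstructed.

Finally, if (a) does not hold, then $k=0$ and $\tilde C$ is unobstructed by Proposition 3.1. This proves the converse. *qed*

*Remarks.* (i) The choice of coordinates above is Cartan's linearization of a finite group action at a fixed point [C], in the case of an involution.

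(ii) For a hyperelliptic curve in its jacobian, Ricolfi [R] determined the non reduced structure of the Hilbert scheme. He also cuts the Hilbert scheme transversally to the translates, and he identifies the slice by means of the local Torelli theorem of Oort and Steenbrink. In the Prym case the slice can be taken to be the fixed locus of $\tau$, so each of its curves already carries the involution that we need.
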